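\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\def\pf{\noindent {\it Proof.} }
\def\qed{\hfill \rule{4pt}{7pt}}
\def\UD{\mathcal{UD}}
\def\DU{\mathcal{DU}}
\def\FF{\mathcal{F}}
\def\E{\mathbb{E}}
\def\con{\mathrm{con}}
\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf The number of Wilf classes for alternating permutations}
\vskip 6mm
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract.} We prove that the patterns of length $k$ fall into $(k!)^{1-o(1)}$ Wilf classes for alternating permutations, of either parity. A single term of the counting sequence already separates this many patterns: for a suitable $n<2k$, the number of up-down alternating permutations of length $n$ avoiding a pattern of length $k$ takes at least $k!/(c\log k)^{2k}$ different values, where $c$ is an absolute constant. The term used is the second one that differs from the Euler numbers. We also determine the first such term for every pattern, and deduce that equivalent patterns of length at least two have equal length, as predicted by a conjecture of Lewis.

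\noindent {\sc Key words}: alternating permutation, pattern avoidance, Wilf equivalence, Dyck path.\\
\noindent {\sc AMS Mathematical Subject Classifications}: 05A05, 05A15, 05A16.

\section{Introduction}

Write $\mathcal{S}_n$ for the permutations of $[n]=\{1,2,\ldots,n\}$. We call $\pi\in\mathcal{S}_n$ {\em up-down alternating} when $\pi_1<\pi_2>\pi_3<\cdots$, and {\em down-up alternating} when all these inequalities are reversed. These permutations form the sets $\UD_n$ and $\DU_n$, which are exchanged by taking complements. An {\em occurrence} of a pattern $\tau\in\mathcal{S}_k$ in $\pi$ is a subsequence of $\pi$ whose entries are in the same relative order as those of $\tau$. We say that $\pi$ {\em contains} or {\em avoids} $\tau$ according as it has an occurrence or not. Let $\UD_n(\tau)$ and $\DU_n(\tau)$ consist of the members of $\UD_n$ and $\DU_n$ that avoid $\tau$, and put
$$
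\con_n(\tau)=|\UD_n|-|\UD_n(\tau)|.
$$
Two patterns $\sigma$ and $\tau$ are {\em equivalent for odd length} if $|\UD_n(\sigma)|=|\UD_n(\tau)|$ for every odd $n$. Equivalence for even length is defined likewise. The equivalence classes are the {\em Wilf classes} for alternating permutations of that parity.

The study of these classes began with a series of coincidences. Mansour \cite{mansour} found that patterns of length $3$ always lead to Catalan numbers. Lewis \cite{Lewis1, Lewis2} counted the alternating permutations avoiding $1234$ or $2143$ by ordinary and shifted standard Young tableaux, and conjectured many further equivalences from computed data. Cases of these conjectures were settled by B\'ona \cite{bona}, by Xu and Yan \cite{XuYan}, and by Chen, Chen and Zhou \cite{chen}. Gowravaram and Jagadeesan \cite{GJ} and Yan \cite{Yan} then obtained infinite families of equivalences, by adapting the prefix exchanges of Backelin, West and Xin \cite{BWX}.

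Much less is known about the converse question of how common such coincidences are. Lewis \cite{Lewis2} conjectured that patterns which are equivalent for alternating permutations of either parity are also Wilf-equivalent for ordinary permutations. However, the ordinary classification is itself known only for short patterns; see Vatter \cite{vatter}. Gowravaram and Jagadeesan \cite{GJ} ruled out some equivalences by comparing the lengths of the shortest alternating permutations containing two patterns. This invariant takes only $O(k)$ values on $\mathcal{S}_k$, and we have found no superpolynomial lower bound in the literature for the number of Wilf classes for alternating permutations.

In this paper, we determine that number on the logarithmic scale. For each parity, we show that $\mathcal{S}_k$ has at least
$$
\frac{k!}{(c\log k)^{2k}}=(k!)^{1-o(1)}
$$
Wilf classes for alternating permutations, where $c$ is an absolute constant and $k$ is large. Moreover, this many patterns are separated by the {\em second} nonzero term of the sequence $\con_n(\tau)$ of the given parity. No earlier term will do, since we prove that the first nonzero term takes at most $k+1$ values on $\mathcal{S}_k$. Our formula for the first term also shows that equivalent patterns of length at least two have the same length. This is a necessary condition for Lewis's conjecture. We do not settle the full conjecture, and we do not prove that a typical pattern has only trivial equivalences.

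Counting the permutations that contain a pattern and are only slightly longer than necessary is an approach used for ordinary permutations by Ray and West \cite{RW}. The outcome there is quite different. At most $\binom{k+r}{r}^2r!$ permutations of length $k+r$ contain a given $\tau\in\mathcal{S}_k$, so any fixed number of initial nontrivial terms distinguishes only polynomially many patterns. A pattern with long increasing runs, on the other hand, first appears in alternating permutations of length nearly $2k$. We shall see that the next term is then a sum over Dyck paths, from which almost all of the pattern can be recovered.

Here is the plan of the paper. Section 2 treats the first nonzero term for all patterns. Section 3 translates the second nonzero term into a problem on words. In Section 4, we solve this problem for a large family of patterns and obtain the bound on the number of Wilf classes.

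\section{Shortest alternating permutations containing a pattern}

This section gives the first nonzero value of $\con_n(\tau)$ in each parity. We begin with a counting lemma that will be used again in Section 4.

A word of length $m$ has $m+1$ {\em gaps}, including its two ends, and we number them $0,1,\ldots,m$. Let $D_0,D_1,\ldots,D_m$ be the lengths of the intervals into which $m$ independent uniform points cut $[0,1]$. This vector is uniformly distributed on a simplex, so its distribution is invariant under permutations of the coordinates. For a set $F$ of gaps, write $D(F)=\sum_{i\in F}D_i$. For $0\leq q\leq m$, define
$$
P(m,q)=\E\prod_{i=1}^{q}(1-D_i).
$$

\begin{lemma}\label{insert}
Take a word of $m\geq1$ marked letters, $q$ distinct unmarked letters, and sets of gaps $F_1,\ldots,F_q$. The number of ways to insert the unmarked letters into the word so that the $i$-th one is not in a gap of $F_i$ equals
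$$
\frac{(m+q)!}{m!}\,\E\prod_{i=1}^{q}\bigl(1-D(F_i)\bigr).
$$
Furthermore, for $q\leq m$ we have
$$
P(m,q)=\sum_{j=0}^{q}(-1)^j\binom{q}{j}\frac{m!}{(m+j)!}
\qquad\mbox{and}\qquad e^{-1}\leq P(m,q)\leq 1.
$$
\end{lemma}
\pf Put the marked letters, in order, at the $m$ random points, and put the unmarked letters at $q$ further independent uniform points. All $(m+q)!/m!$ insertions are equally likely. Conditioning on the first $m$ points gives the first formula. The second follows from the Dirichlet integral $\E(D_1\cdots D_j)=m!/(m+j)!$. Finally, $D_1$ has density $m(1-x)^{m-1}$, so $\E\log(1-D_1)=-1/m$. Jensen's inequality now gives $P(m,q)\geq e^{-q/m}\geq e^{-1}$. \qed

Fix a parity. Extend a pattern $\tau\in\mathcal{S}_k$ by setting $\tau_0=\infty$, and setting $\tau_{k+1}=\infty$ in the odd case and $\tau_{k+1}=0$ in the even case. Let $d(\tau)$ be the number of $i\in[k]$ such that $\tau_{i-1}\tau_i\tau_{i+1}$ is monotone. Up to the convention at the right end, this is the doubling number of Gowravaram and Jagadeesan \cite{GJ}, and the first assertion below is essentially theirs.

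\begin{theorem}\label{first}
Let $\tau\in\mathcal{S}_k$ and $d=d(\tau)$. The least $n$ of the given parity with $\con_n(\tau)>0$ is $n=k+d$, and
$$
\con_{k+d}(\tau)=\frac{(k+d)!}{k!}P(k,d)=\sum_{j=0}^{d}(-1)^j\binom{d}{j}\frac{(k+d)!}{(k+j)!}.
$$
\end{theorem}
\pf The extended pattern starts with a descent and changes direction $k-d$ times. Hence $k+d$ has the given parity.

Let $n$ have this parity, and extend $\pi\in\UD_n$ by the same rule. Its steps $0,1,\ldots,n$ alternate in direction, where step $x$ goes from $\pi_x$ to $\pi_{x+1}$. Suppose that $\tau$ occurs at positions $j_1<\cdots<j_k$, and put $j_0=0$ and $j_{k+1}=n+1$. For $0\leq i\leq k$, there is a step $x_i$ of $\pi$ with $j_i\leq x_i<j_{i+1}$ and with the same direction as step $i$ of $\tau$. We have $x_i-x_{i-1}\geq1$, and $x_i-x_{i-1}\geq2$ if $\tau_{i-1}\tau_i\tau_{i+1}$ is monotone. Thus $n\geq k+d$.

When $n=k+d$, all the $x_i$ are forced, and $j_i$ lies in the {\em cell} $(x_{i-1},x_i]$. Exactly $d$ cells have two positions. On each of them, the direction of $\pi$ is opposite to that of $\tau_{i-1}\tau_i\tau_{i+1}$. Conversely, suppose that a permutation $\pi$ has these directions inside the cells and has an occurrence of $\tau$ with $j_i$ in cell $i$. If $\tau_i<\tau_{i+1}$ with $1\leq i<k$, then each of the cells $i$ and $i+1$ is a singleton or is decreasing, so
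$$
\pi_{x_i}\leq\pi_{j_i}<\pi_{j_{i+1}}\leq\pi_{x_i+1}.
$$
Descents are symmetric. Hence $\pi\in\UD_n$.

Encode $\pi$ by the word whose $y$-th letter is the cell containing the value $y$. We must count the words in which $d$ specified letters appear twice, the other $k-d$ letters appear once, and $\tau^{-1}$ is a subsequence. Mark the leftmost embedding of $\tau^{-1}$. The only restriction on each of the $d$ unmarked letters is that it does not lie in the gap just before its marked copy. Lemma \ref{insert} completes the proof. \qed

\begin{example}
In the even case $d(1234)=d(1432)=2$. So both patterns are contained in $30-12+1=19$ of the $61$ members of $\UD_6$. The remaining $42$ match the standard Young tableaux of shape $(3,3,3)$, in agreement with \cite{Lewis1, XuYan}.
\end{example}

\begin{theorem}\label{length}
If two patterns of length at least two are equivalent for alternating permutations of either parity, then they have the same length.
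\end{theorem}
\pf Suppose that the lengths are $k<k'$. The first nonzero terms occur at the same $n$. By Theorem \ref{first} and Lemma \ref{insert}, one of them is at least $n!/(e\,k!)$ and the other is at most $n!/k'!$. They differ, because $k'!\geq3\,k!$. \qed

\section{The second term and words with repeated letters}

We now turn to the next length. Throughout this section, $\tau\in\mathcal{S}_k$ begins and ends with an ascent and has no two consecutive descents. Let $N$ be its number of ascents. By a {\em run} we mean a maximal decreasing factor, so each run of $\tau$ has one or two entries. Number the runs $0,1,\ldots,N$, and let $\rho(i)$ be the number of the run containing position $i$.

By Theorem \ref{first}, the first nonzero terms of $\con_n(\tau)$ occur at $n=2N$ and $n=2N+1$. From now on we fix
$$
n\in\{2N+2,\ 2N+3\}.
$$
Divide the positions $[n]$ into the {\em columns} $\{2c,2c+1\}\cap[n]$, where $0\leq c\leq N+1$. A permutation belongs to $\UD_n$ exactly when it decreases on every column and has an ascent at each of the $N+1$ boundaries between columns.

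Encode a permutation that decreases on every column by the word $w$ whose $y$-th letter is the column containing the value $y$. This is a bijection onto the set $\mathcal{W}$ of words in which $0$ appears once, each of $1,\ldots,N$ appears twice, and $N+1$ appears $n-2N-1$ times. For $0\leq t\leq k$, let $U_t$ be the word of length $k$ whose $\tau_i$-th letter is
$$
\gamma_t(i)=\left\{\begin{array}{ll}\rho(i), & i\leq t,\\ \rho(i)+1, & i>t.\end{array}\right.
$$
We call $\gamma_t(i)$ the letter of the entry $\tau_i$ in $U_t$. A word {\em contains} another if it has it as a subsequence. For $w\in\mathcal{W}$, let
$$
\Theta(w)=\{t\mid w \mbox{ contains } U_t\}.
$$

\begin{observation}\label{obs}
The permutation encoded by $w$ contains $\tau$ if and only if $\Theta(w)\neq\emptyset$.
\end{observation}

Indeed, the columns $\gamma(1),\ldots,\gamma(k)$ of an occurrence increase weakly, and they increase strictly at the ascents of $\tau$. So $\gamma-\rho$ is weakly increasing with values in $\{0,1\}$, which means that $\gamma=\gamma_t$ for some $t$. Conversely, an embedding of $U_t$ in $w$ gives an occurrence, since the columns are decreasing.

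We need three kinds of numbers.
\begin{itemize}
\item $X_t$ counts the words $w\in\mathcal{W}$ with $t\in\Theta(w)$.
\item For $t<t'$, $X_{t,t'}$ counts the words $w\in\mathcal{W}$ such that $t,t'\in\Theta(w)$ and no integer strictly between them lies in $\Theta(w)$.
\item For $0\leq c\leq N$, merge the columns $c$ and $c+1$ and renumber the columns $0,\ldots,N$. Then $Y_c$ counts the words containing $U_k$ whose letter multiplicities are the new column sizes.
\end{itemize}

\begin{lemma}\label{decomp}
We have
$$
\con_n(\tau)=\sum_{t}X_t-\sum_{t<t'}X_{t,t'}-\sum_{c}Y_c.
$$
\end{lemma}
\pf A nonempty set of integers has one more element than it has pairs of successive elements. By Observation \ref{obs}, the first two sums therefore count the permutations that decrease on every column and contain $\tau$. We must remove those with a descent at some boundary. A permutation with descents at two boundaries is a concatenation of $N$ decreasing sequences, so it avoids $\tau$. Those with a descent between columns $c$ and $c+1$ decrease on each of the $N+1$ new columns, and an occurrence of $\tau$ must place run $j$ in new column $j$. Hence they are counted by $Y_c$. \qed

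\begin{example}
For $\tau=1234$ and $n=8$, the three sums are $3260$, $1405$ and $932$. Thus $\con_8(1234)=923$. As $|\UD_8|=1385$, this leaves $462$ avoiders, the number of standard Young tableaux of shape $(4,4,4)$.
\end{example}

Given $t<t'$, we call the entries $\tau_{t+1},\ldots,\tau_{t'}$ {\em moving}. A moving entry $\tau_i$ has the {\em left letter} $\rho(i)$, which it carries in $U_{t'}$, and the {\em right letter} $\rho(i)+1$, which it carries in $U_t$. Any other entry has the same letter in all $U_r$ with $t\leq r\leq t'$. We regard that letter as both its left and its right letter.

\section{Patterns separated by the second term}

In this section we construct a family $\FF_k$ of patterns for which the sum in Lemma \ref{decomp} can be analysed term by term. The patterns consist mostly of long increasing segments, and they differ only in the way certain values are distributed among these segments. Each such value will contribute one distinguished term. The order of magnitude of this term identifies the value, and a product of two Catalan numbers in it identifies the segment.

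Let $k$ be large, and put
$$
\ell=\lceil\log k\rceil,\qquad S=\left\lfloor\frac{k-14}{\ell+20}\right\rfloor,\qquad K=S\ell,\qquad R=k-13-S(\ell+20)\geq1.
$$
Divide $[k]$ into six intervals, called {\em zones}, and five single values between them:
$$
Z_1<z_1<Z_2<z_2<Z_3<z_3<Z_4<z_4<Z_5<z_5<Z_6.
$$
The zones $Z_1,\ldots,Z_6$ have sizes $S+4$, $2S$, $4S$, $10S+K$, $2S+R$ and $S+4$, respectively. Fix the following values once and for all.
\begin{itemize}
\item Name the elements of $Z_1$ as $\alpha_1,\alpha_2,\alpha_3,v_0,\ldots,v_S$. Name those of $Z_6$ as $\beta_1,\beta_2,\beta_3,u_0,\ldots,u_S$, in such a way that $\beta_2<\beta_3$ and $u_0<\beta_3$.
\item For $s\in[S]$, choose disjoint pairs $\{y_s,y_s+1\}\subset Z_2$ and disjoint pairs $\{x_s,x_s+1\}\subset Z_5$.
\item For $s\in[S]$, put $e_s=z_2+S+1-s$ and $f_s=z_2+3S+s$, which lie in $Z_3$, and put $a_s=z_3+2s$, which lies in $Z_4$.
\end{itemize}
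The $K$ values $z_3+j$ with $10S<j\leq10S+K$ are called {\em free}. They lie in $Z_4$.

Distribute the free values into $S$ labelled sets $\{b_{s,1}<\cdots<b_{s,\ell}\}$, $s\in[S]$. To this distribution we attach the pattern $\tau=H\,G_1G_2\cdots G_S\,J$, where
\begin{align*}
H&=\alpha_1\ \ z_4\,z_1\ \ z_5\,z_2\ \ \beta_1\,z_3\ \ \beta_2\,\alpha_2\ \ \beta_3\,\alpha_3\ \ u_0\,v_0,\\
G_s&=e_s\ \ a_s\ \ x_s\ \ (x_s+1)\,y_s\ \ (y_s+1)\ \ f_s\ \ b_{s,1}\ \cdots\ b_{s,\ell}\ \ u_s\,v_s,
\end{align*}
and $J$ lists the unused values of $Z_3\cup Z_4\cup Z_5$ in increasing order. Let $\FF_k$ be the set of these patterns, so that
\begin{equation}\label{size}
|\FF_k|=\frac{K!}{(\ell!)^S}.
\end{equation}

The runs with two entries are the six pairs displayed in $H$ and the pairs $(x_s+1)\,y_s$ and $u_s\,v_s$. Hence all members of $\FF_k$ satisfy the assumptions of Section 3 and have the same descent set. In particular, they have the same $N$. Since $R\geq1$, the last entry lies in $Z_5$. So every value in $Z_3\cup Z_4$ forms a run by itself and is neither the first nor the last entry.

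Call a pair $t<t'$ {\em essential} if it has at least two moving entries and at least one of them is free. The first lemma disposes of all the other terms.

\begin{lemma}\label{const}
The quantity
$$
\con_n(\tau)+\sum_{(t,t')\ \mathrm{essential}}X_{t,t'}
$$
is the same for all $\tau\in\FF_k$.
\end{lemma}
\pf We use Lemma \ref{decomp} and the fact that $\mathcal{W}$ is invariant under permutations of the letters $1,\ldots,N$.

In any $U_t$, a free entry has a letter in $[N]$ that no other entry has. Changing the member of $\FF_k$ only permutes these letters, so $X_t$ is unchanged. If no moving entry of $t<t'$ is free, then the same permutation of letters serves for all $U_r$ with $t\leq r\leq t'$, so $X_{t,t'}$ is unchanged.

Suppose that $t'=t+1$ and the moving entry is a free value $b$. In the pair $(U_t,U_{t+1})$, the entry $b$ has two letters of its own and every other run has one. The letters $0$ and $N+1$ belong to the first and last entries. Up to a permutation of $[N]$, the pair therefore depends only on the value $b$. Each free value occurs once in this way, so the sum of these terms is unchanged.

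Finally, in $Y_c$ the letter of a free entry in $U_k$ has multiplicity $4$ if it equals $c$, and multiplicity $2$ otherwise. Permuting the letters of the free entries thus permutes the terms $Y_c$ for which $c$ is such a letter, and fixes the others. \qed

We next cut the words along the zones. For $r\geq7$, the letters $1$, $2$ and $3$ appear twice each in $U_r$, at the values $z_1,z_4$, at $z_2,z_5$, and at $z_3,\beta_1$, respectively. A word $w\in\mathcal{W}$ has only two copies of each. Hence all embeddings of all such $U_r$ in $w$ send $z_1,\ldots,z_5$ to the same five places. Suppose that some such embedding exists. Deleting these five places cuts $w$ into factors $w^1,\ldots,w^6$. Let $U_r^i$ be the factor of $U_r$ indexed by $Z_i$. Then, for $r\geq7$,
\begin{equation}\label{zones}
r\in\Theta(w)\quad\Longleftrightarrow\quad w^i \mbox{ contains } U_r^i \mbox{ for } i=1,\ldots,6.
\end{equation}

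\begin{lemma}\label{kinds}
If $(t,t')$ is essential and $X_{t,t'}\neq0$, then the moving entries form one of the following factors of some $G_s$:
\begin{itemize}
\item[{\upshape(i)}] the factor from $b_{s,i}$ to $b_{s,j}$, where $i<j$;
\item[{\upshape(ii)}] the factor from $a_s$ to $b_{s,j}$;
\item[{\upshape(iii)}] the factor from $e_s$ to $b_{s,j}$.
\end{itemize}
\end{lemma}
\pf Let $w$ be counted by $X_{t,t'}$. As some moving entry is free, we have $t'>13$. Suppose that $t\leq7$. In $U_t$, the second $5$ is at the value $\beta_2$ and the second $6$ is at $\beta_3$. In $U_{t'}$, the second $5$ is at $\beta_3$ and the second $6$ is at $u_0$. Since $\beta_2<\beta_3$ and $u_0<\beta_3$, these two letters come in opposite orders in $U_t$ and $U_{t'}$. So $w$ cannot contain both words. Therefore $t>7$, and (\ref{zones}) applies.

Let a free entry of $G_s$ be moving. The entries $b_{s,\ell},u_s,v_s$ cannot all be moving. Otherwise, the right letter of $b_{s,\ell}$, which is the left letter of $u_s$ and $v_s$, would appear in each of $w^4$, $w^6$ and $w^1$. Similarly, $u_{s-1},v_{s-1},e_s$ cannot all be moving, as the left letter of $e_s$ would then appear in each of $w^6$, $w^1$ and $w^3$. So the moving entries lie in the factor of $\tau$ from $v_{s-1}$ to $u_s$.

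Suppose that the moving entries can be cut at a position $r$, with $t<r<t'$, into two factors that have no zone in common. Then each $U_r^i$ equals $U_t^i$ or $U_{t'}^i$. By (\ref{zones}) we get $r\in\Theta(w)$, which is a contradiction. Such a cut exists if the first moving entry is $v_{s-1}$, or if the last one is $u_s$. Otherwise, if the first moving entry is one of $x_s,x_s+1,y_s,y_s+1,f_s$, we can cut just before $b_{s,1}$. Only the three listed cases remain. \qed

We now count the words in these three cases. Let $C_h=\frac1{h+1}\binom{2h}{h}$ denote the Catalan number.

\begin{lemma}\label{count}
For fixed $k$ and $n$, there are functions $\varphi$, $\psi$ and $T$, independent of $\tau\in\FF_k$, such that in the cases {\upshape(i)}, {\upshape(ii)} and {\upshape(iii)} of Lemma \ref{kinds}, the number $X_{t,t'}$ equals
$$
\varphi(b_{s,j}-b_{s,i}),\qquad \psi(b_{s,j}-a_s),\qquad T(s,\,b_{s,j}-z_3),
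$$
respectively. Moreover, with $m_p=k+p+2S+3$ and $P_p=P(m_p,\,n-m_p-2)$, we have
\begin{equation}\label{T}
T(s,p)=C_{2S+2s-1}\,C_{p-2s}\,\frac{n!}{m_p!}\,\bigl(P_p-\theta_{s,p}\bigr),\qquad 0\leq\theta_{s,p}\leq\frac{10}{k},
\end{equation}
and $e^{-1}\leq P_p\leq1$.
\end{lemma}
\pf We mark certain letters of each word $w$ counted by $X_{t,t'}$, describe the possible marked subwords, and then insert the unmarked letters by Lemma \ref{insert}.

\noindent{\it Step 1: blocks.} In a zone with moving entries, the {\em block} is the interval of values from the smallest moving entry to the largest. The blocks are as follows.
\begin{itemize}
\item In case (i), the only block is $[b_{s,i},b_{s,j}]$.
\item In case (ii), the blocks are $[a_s,b_{s,j}]$, $\{x_s,x_s+1\}$, $\{y_s,y_s+1\}$ and $\{f_s\}$.
\item In case (iii), the blocks are those of case (ii), with $[e_s,f_s]$ in place of $\{f_s\}$.
\end{itemize}
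The block in $Z_4$ and the block $[e_s,f_s]$ are called {\em long}.

Let $t,t'\in\Theta(w)$, and mark the five places of $z_1,\ldots,z_5$ in $w$. For a zone $Z_i$ without a block, mark the leftmost embedding of $U_t^i$ in $w^i$. For a zone $Z_i$ with a block, mark the leftmost embedding in $w^i$ of the letters of the values below the block, and the rightmost embedding of the letters of the values above it. The part of $w^i$ between these two embeddings is the {\em middle factor} of the block. By (\ref{zones}), an integer $r\in[t,t']$ lies in $\Theta(w)$ if and only if each middle factor contains the part of $U_r$ indexed by its block.

\noindent{\it Step 2: long blocks.} Consider a long block with $g$ values, so $g\geq2$. Let $\lambda_1\cdots\lambda_g$ and $\mu_1\cdots\mu_g$ be their left and right letters, listed by increasing value. Call
$$
\lambda_1\cdots\lambda_v\,\mu_{v+1}\cdots\mu_g\qquad(1\leq v<g)
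$$
the {\em mixed words} of the block. The moving entries of the block appear in $\tau$ in increasing order, and they include its two ends. It follows that each $U_r$ with $t<r<t'$ has a mixed word on some long block.

Conversely, every mixed word arises from some $U_r$ with $t<r<t'$ that agrees with $U_t$ or with $U_{t'}$ on all other zones. For the block in $Z_4$, take $r$ to be the position of $f_s$ or of a suitable free entry. For $[e_s,f_s]$, take the position of $e_s$. Therefore $w$ is counted by $X_{t,t'}$ if and only if $t,t'\in\Theta(w)$ and no middle factor of a long block contains one of its mixed words.

In such a middle factor, let $A_1<\cdots<A_g$ be the leftmost embedding of $\lambda_1\cdots\lambda_g$, and let $B_1<\cdots<B_g$ be the rightmost embedding of $\mu_1\cdots\mu_g$. The $v$-th mixed word is present exactly when $A_v<B_{v+1}$. So our condition reads
$$
B_{v+1}\leq A_v\qquad(1\leq v<g).
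$$
It implies that $B_v<A_v$ for all $v$. An equality $A_v=B_{v'}$ would thus force $v<v'$ and $\lambda_v=\mu_{v'}$. This cannot happen. A non-moving value of the block has a letter of its own, and for moving values $v<v'$ we have $\lambda_v<\mu_{v'}$.

Hence these $2g$ places are distinct, and we mark them. Read each $B_v$ as an up step and each $A_v$ as a down step. The possible interleavings are then the Dyck paths with $2g$ steps that touch the axis only at their ends. There are $C_{g-1}$ of them.

\noindent{\it Step 3: the other blocks.} In cases (ii) and (iii), subtract the run number of $e_s$ from all letters. We get the following table, in which the column of $e_s$ is relevant only in case (iii).
$$
\begin{array}{l|cccccccccc}
\mbox{entry} & e_s & a_s & x_s & x_s+1 & y_s & y_s+1 & f_s & b_{s,1} & \cdots & b_{s,j}\\ \hline
\mbox{zone} & 3&4&5&5&2&2&3&4&\cdots&4\\
\mbox{left letter} & 0&1&2&3&3&4&5&6&\cdots&5+j\\
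\mbox{right letter} & 1&2&3&4&4&5&6&7&\cdots&6+j
\end{array}
$$
Each of the letters $2,3,4,5,6$ is needed in two different factors $w^i$, so it appears exactly once in each of the two. The middle factor in $w^5$ contains both $23$ and $34$, which is now equivalent to containing $234$. Likewise, the middle factor in $w^2$ contains $345$. Mark these six letters. In case (ii), the middle factor in $w^3$ contains $5$ and $6$, in either order, and we mark these as well.

\noindent{\it Step 4: the unmarked letters.} Call the marked subword the {\em skeleton}. Let $g$ be the size of the block in $Z_4$, and let $g'=f_s-e_s+1=2S+2s$. The number of possible skeletons and their common length $m$ are
$$
\begin{array}{c|ccc}
 & \mbox{(i)} & \mbox{(ii)} & \mbox{(iii)}\\ \hline
\mbox{number} & C_{g-1} & 2C_{g-1} & C_{g-1}C_{g'-1}\\
m & k+g & k+g+3 & k+g+g'+2
\end{array}
$$
Every letter is marked at least once, so the $n-m$ unmarked letters are distinct. They are of three kinds, and the definition of the marks forbids certain gaps of the skeleton to each.
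\begin{itemize}
\item One is the left letter of the first moving entry. It must avoid the set $F_1$ of gaps of that entry's middle factor that precede $A_1$.
\item One is the right letter of the last moving entry. It must avoid the set $F_2$ of gaps of that entry's middle factor that follow $B_g$.
\item Each of the other $n-m-2$ is the letter of a non-moving run with one entry, outside the blocks. It must avoid the gap just before its marked copy if that copy belongs to a leftmost embedding, and the gap just after it otherwise. These gaps are distinct and lie outside the middle factors.
\end{itemize}
Conversely, take any skeleton and insert the unmarked letters subject to these rules. The embeddings of Step 1 are again the leftmost and rightmost ones, by the third rule. In a long block, the other copy of the letter at $A_v$ lies in another factor $w^i$, or is at some $B_{v'}<A_{v-1}$, or is the letter governed by the first rule. So the $A_v$ form the leftmost embedding. In the same way, the $B_v$ form the rightmost embedding. Thus the resulting word is counted by $X_{t,t'}$, and marking it returns the given skeleton and insertion.

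\noindent{\it Step 5: the count.} By Lemma \ref{insert},
\begin{equation}\label{skel}
X_{t,t'}=\frac{n!}{m!}\sum_{\rm skeletons}\E\Bigl[(1-D(F_1))(1-D(F_2))\prod_{i\in F_3}(1-D_i)\Bigr],
\end{equation}
where $F_3$ is a set of $n-m-2$ gaps disjoint from $F_1\cup F_2$. By the symmetry of the $D_i$, the expectation depends only on $n$, $m$, $|F_1|$, $|F_2|$ and $|F_1\cap F_2|$. The last three numbers are determined by the Dyck paths. Hence $X_{t,t'}$ depends only on $g$ in cases (i) and (ii), and only on $g$ and $g'$ in case (iii). This defines $\varphi$, $\psi$ and $T$.

In case (iii), put $p=b_{s,j}-z_3$. Then $g=p-2s+1$, so $g+g'=p+2S+1$ and $m=m_p$. Note that $m$ does not depend on $s$. Since $n\leq2k+1$, we have $n-m-2\leq m$, and Lemma \ref{insert} gives $e^{-1}\leq P_p\leq1$. As $\E D_i=1/(m+1)$, the expectation in (\ref{skel}) lies between
$$
P_p-\frac{|F_1|+|F_2|}{m+1}\qquad\mbox{and}\qquad P_p.
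$$

It remains to bound the average sizes of $F_1$ and $F_2$. Delete the first and last steps of the path on $[e_s,f_s]$, leaving an arbitrary Dyck path with $2h$ steps, where $h=g'-1$. If it begins with exactly $a$ up steps, then $|F_1|=a+2$. The sum of $a+1$ over all these paths is $C_{h+1}$, as one sees by inserting a new first peak. So the average of $|F_1|$ is $1+C_{h+1}/C_h<5$. The same bound holds for $|F_2|$, by symmetry. This proves (\ref{T}). \qed

The terms of the third kind carry enough information to recover the pattern. For $\tau\in\FF_k$ and $10S<p\leq10S+K$, let $s_\tau(p)$ be the index $s$ such that $G_s$ contains the free value $z_3+p$. The function $s_\tau$ determines $\tau$.

\begin{lemma}\label{decode}
If $k$ is large enough, then the sums $\sum_pT(s_\tau(p),p)$, for $\tau\in\FF_k$, are pairwise distinct.
\end{lemma}
\pf All implied constants below are absolute. Put $\Lambda(s,p)=C_{2S+2s-1}C_{p-2s}$ and $\delta=3/(16S)$. We have
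$$
\frac{C_{h+1}}{C_h}=4\Bigl(1-\frac{3}{2h+4}\Bigr).
$$
This ratio is at most $4(1-2\delta)$ for $h\leq4S-2$, and at least $4(1-\delta)$ for $h\geq8S$. Since $p>10S$, it follows that for $1\leq s<S$,
\begin{equation}\label{ratio}
\frac{\Lambda(s+1,p)}{\Lambda(s,p)}\leq\Bigl(\frac{1-2\delta}{1-\delta}\Bigr)^2\leq1-\delta.
\end{equation}
Define
$$
M_p=4^{p+2S}(Sp)^{-3/2}\,\frac{n!}{m_p!}.
$$
The number $C_h$ has order $4^hh^{-3/2}$, so $\Lambda(s,p)\,n!/m_p!$ lies between two positive constant multiples of $M_p$. In particular, $|T(s,p)|=O(M_p)$. Also $M_{p+1}\leq(4/k)M_p$.

For $s<s'$, formulas (\ref{T}) and (\ref{ratio}) give
$$
T(s,p)-T(s',p)\geq\Lambda(s,p)\frac{n!}{m_p!}\Bigl(\delta P_p-\frac{10}{k}\Bigr).
$$
We have $P_p\geq e^{-1}$ and $k/S\geq\ell$, where $\ell\to\infty$. Hence, for large $k$, the right side is at least $c_0M_p/S$, for some absolute constant $c_0>0$.

Now let $\sigma\neq\tau$ belong to $\FF_k$, and let $p$ be least with $s_\sigma(p)\neq s_\tau(p)$. The terms with smaller index agree. The terms with index $p$ differ by at least $c_0M_p/S$. All later terms together are $O(M_p/k)$. Since $k/S\to\infty$, the two sums differ. \qed

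We are ready for the main result.

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. For every sufficiently large $k$, there are an integer $N$ and a set $\mathcal{G}_k\subseteq\mathcal{S}_k$ with
$$
|\mathcal{G}_k|\geq\frac{k!}{(c\log k)^{2k}}
$$
such that, for each $n\in\{2N+2,2N+3\}$, the numbers $|\UD_n(\tau)|$ with $\tau\in\mathcal{G}_k$ are pairwise distinct. Here $n<2k$, and $\con_n(\tau)$ is the second nonzero term of its parity for every $\tau\in\mathcal{G}_k$.
\end{theorem}
\pf By Lemmas \ref{const}, \ref{kinds} and \ref{count}, there is a number $Q_n$, independent of $\tau\in\FF_k$, such that
\begin{equation}\label{formula}
|\UD_n(\tau)|=Q_n+\sum_{s}\sum_{i<j}\varphi(b_{s,j}-b_{s,i})+\sum_{s}\sum_{j}\psi(b_{s,j}-a_s)+\sum_pT(s_\tau(p),p).
\end{equation}
Attach to $\tau$ the multiset of all differences $b_{s,j}-b_{s,i}$ with $i<j$, and the multiset of all differences $b_{s,j}-a_s$. Both have their elements in $[k]$. The first has $S\binom{\ell}{2}\leq k(\ell-1)$ elements, so there are at most $\binom{k\ell}{k}\leq(e\ell)^k$ possibilities for it. The second has $K\leq k$ elements, so there are at most $4^k$ possibilities for it.

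Choose $\mathcal{G}_k\subseteq\FF_k$ of size at least $|\FF_k|/(4e\ell)^k$ on which both multisets are constant. This choice does not depend on $n$. On $\mathcal{G}_k$, only the last sum in (\ref{formula}) varies, and by Lemma \ref{decode} it takes pairwise distinct values.

Finally, $k-K\leq20S+\ell+34=O(k/\log k)$, so that
$$
K!\geq k!\,k^{-(k-K)}\geq k!\,e^{-O(k)}.
$$
Together with (\ref{size}) and $(\ell!)^S\leq\ell^k$, this gives $|\mathcal{G}_k|\geq k!\,\ell^{-2k}e^{-O(k)}$, as required. The patterns have $2S+6$ descents, so $N=k-2S-7$ and $n<2k$. \qed

Patterns in $\mathcal{G}_k$ are pairwise inequivalent for both parities, and taking complements transfers this to down-up alternating permutations. As there are only $k!$ patterns of length $k$, we arrive at the following conclusion.

\begin{theorem}
Let $W_k$ be the number of Wilf classes of patterns of length $k$ for up-down or for down-up alternating permutations, of odd length or of even length. In each of the four cases,
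$$
\log W_k=k\log k-O(k\log\log k).
$$
In particular, $W_k=(k!)^{1-o(1)}$.
\end{theorem}

\end{document}
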